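\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sn}{\widetilde{S}_n}
\newcommand{\go}{\rightsquigarrow}

\begin{document}

\title{The exact order of growth for affine permutation pattern avoidance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jones proved that the affine permutations of size $n$ avoiding a pattern have a rational generating series by Coxeter length, and studied when its coefficients are bounded. We determine the order of growth for every finite set of patterns and every $n$. One integer $\rho$, defined by drawing the patterns on parallel lines, controls all sizes: the pole at $1$ has order $\min(n,\rho)-1$, and for $n\le\rho$ the proportion of avoiders tends to a positive rational volume. We find all possible values of $\rho$ given the longest decreasing subsequence, and show that rationality fails for infinite sets of patterns. For each fixed $n\geq3$, it is NP-complete to decide whether the avoiders have density zero, and also whether a pattern occurs in size $n$ at all.
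\end{abstract}

\maketitle

\section{Introduction}

An \textbf{affine permutation} of size $n\ge2$ is a bijection $w$ of $\Z$ with $w(i+n)=w(i)+n$ and $\sum_{i=1}^n(w(i)-i)=0$. These form a Coxeter group $\Sn$, with length function $\ell$. We say that $w$ \textbf{contains} a pattern $p\in S_k$ if some subsequence $w(i_1),\dots,w(i_k)$, with $i_1<\dots<i_k$ in $\Z$, has the relative order of $p$. For a set $P$ of patterns, let $f_\ell$ count the elements of length $\ell$ that contain no member of $P$, and put
\[ F_{P,n}(x)=\sum_{\ell\ge0}f_\ell\,x^\ell . \]
By Bott's formula \cite{bott}, the numbers $b_\ell$ of all elements of length $\ell$ have generating series $(1-x^n)/(1-x)^n$. Thus $b_\ell=\frac{n}{(n-2)!}\ell^{n-2}+O(\ell^{n-3})$, and we ask how much avoidance slows this growth.

Following Jones, we say that $p$ has $m$ \textbf{strands} if its longest decreasing subsequence has length $m$. The slowest growth was identified by Crites.

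\begin{theorem}[\cite{crites}]
The series $F_{p,n}$ is a polynomial if and only if $p$ has at most two strands.
\end{theorem}

Hanusa and Jones \cite{HJ} showed that the coefficients are eventually periodic for $p=[321]$; see also \cite{BJN}. The general result, and our starting point, is the following.

\begin{theorem}[\cite{jones}]
For every pattern $p$, the series $F_{p,n}$ is rational. Whether its coefficients are bounded does not depend on $n\geq3$.
\end{theorem}

Jones also gave a criterion for periodicity, which involves testing certain polyhedra for feasibility. His classification places all remaining patterns in a single ``unbounded'' case. The later work that we know of, such as \cite{MT,li}, counts avoiders as a function of the size instead of the length. In this paper we find the order of growth in every case.

The answer is geometric. A pattern is \textbf{drawn on} $a\in\R^n$ if it is the relative order of a set of points, with distinct abscissae and distinct ordinates, on the union of the lines $y=x+a_i$. Put
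\begin{align*}
Z_n(P)&=\{a\in\R^n:\text{no member of $P$ can be drawn on $a$}\},\\
\rho(P)&=\max\{r: Z_r(P)\text{ has nonempty interior in }\R^r\}.
\end{align*}
Let $V=\{a\in\R^n:\sum a_i=0\}$, with norm $\|a\|=\sum_{i<j}|a_i-a_j|$, and let $\delta_n(P)$ be the fraction of the volume of the unit ball of $V$ that lies in $Z_n(P)$. Every affine permutation contains every increasing pattern, so we exclude those.

\begin{theorem}\label{t:main}
Let $P$ be a finite nonempty set of patterns, none of them increasing. Let $n\ge2$ and $r=\min(n,\rho(P))$.
\begin{enumerate}
\item[(a)] The series $F_{P,n}$ is rational, its poles are roots of unity, and its pole at $x=1$ has order exactly $r-1$.
\item[(b)] If $r=1$, then $f_\ell=0$ for large $\ell$. If $r\ge2$, there are constants $0<c<c'$ such that $c\,\ell^{r-2}\le f_\ell\le c'\ell^{r-2}$ for all large $\ell$.
\item[(c)] We have $f_\ell/b_\ell=\delta_n(P)+O(1/\ell)$. The number $\delta_n(P)$ is rational, and is positive exactly when $n\le\rho(P)$.
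\end{enumerate}
\end{theorem}

So the exponent agrees with Bott's up to $n=\rho$ and is constant afterwards. The patterns of Crites are those with $\rho=1$, and the periodic patterns of Jones are those with $\rho=2$. Rationality for finite sets is a routine extension of Jones's theorem; the new content is the growth.

One would like to read $\rho$ off the pattern as easily as in Crites's theorem, and to drop the hypothesis that $P$ is finite. Our other results show that neither is possible (the first, unless $\mathrm{P}=\mathrm{NP}$).

\begin{theorem}\label{t:range}\leavevmode
\begin{enumerate}
\item[(a)] For each $m\ge3$, the values of $\rho$ on patterns with $m$ strands are exactly the integers $\rho\ge m-1$.
\item[(b)] For each $n\ge3$, there are uncountably many distinct series $F_{P,n}$ with $P$ infinite. In particular, some are not rational.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t:hard}
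Fix $n\ge3$. The following problems are NP-complete.
\begin{enumerate}
\item[(a)] Given a pattern $p$, decide whether some element of $\Sn$ contains $p$.
\item[(b)] Given a finite set $P$, decide whether $\rho(P)<n$.
\end{enumerate}
For $n\ge4$, problem \textup{(b)} is NP-complete even for single patterns.
\end{theorem}

Jones asked for a simple characterization of the patterns in (a), and whether the elements containing a pattern form a convex set in his coordinates. Theorem~\ref{t:hard} addresses the first question, and Example~\ref{e:convex} answers the second negatively.

Drawings on parallel lines are not new. Waton \cite{waton} showed that any two lines carry exactly the $[321]$-avoiding permutations, and that for three lines the class depends on the ratio of the gaps; see \cite{vatter}. Bir\'o, K\'ezdy and Lehel \cite{BKL} study the same notion as \emph{$n$-count interval representations} of permutations, the point $(x,y)$ being the interval $[x,y]$. They leave the characterization of $n$-count permutations open for $n\ge3$. By Corollary~\ref{c:occurs} and Theorem~\ref{t:hard}(a), recognizing them is NP-complete.

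Section~\ref{s:poly} sets up the polyhedra, and Sections~\ref{s:growth}, \ref{s:three} and \ref{s:hard} prove the three theorems in order. We do not settle the complexity of problem (b) for a single pattern when $n=3$, which is the problem of recognizing periodic patterns. It would also be interesting to have a formula for the leading coefficient when $n>\rho$, and a version of Theorem~\ref{t:main} in the other affine types.

\section{Polyhedral structure}\label{s:poly}

In this section and the next, $P$ is as in Theorem~\ref{t:main}, and $k$ is the largest length of a member of $P$. We abbreviate $Z_n=Z_n(P)$ and $\rho=\rho(P)$.

\subsection{Patterns on parallel lines}

A \textbf{strand assignment} for $p$ is a map $\pi$ from the positions of $p$ to $[n]$. Form a weighted digraph on the positions as follows. There is an arc $i\to i+1$ of weight $0$, and an arc $i\to j$ of weight $a_{\pi(j)}-a_{\pi(i)}$ whenever $p_j=p_i+1$. The points $(x_i,x_i+a_{\pi(i)})$ draw $p$ exactly when
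\begin{equation}\label{e:arcs}
x_i-x_j<\text{weight}(i\to j)\quad\text{for every arc }i\to j.
\end{equation}
The total weight of a simple directed cycle is a linear form in $a$, which we call a \textbf{cycle form}. Its coefficients are integers of absolute value at most $k$, and they sum to zero. Let $\Omega(p,\pi)$ be the set of cycle forms.

We use a standard fact about shortest paths. A system $x_i-x_j\le e_{ij}$ is solvable if and only if no simple cycle has negative total weight, and it then has an integer solution if the $e_{ij}$ are integers.

\begin{lemma}\label{l:cycles}
The system \eqref{e:arcs} is solvable if and only if $\omega(a)>0$ for all $\omega\in\Omega(p,\pi)$. If $\omega(a)\ge kM>0$ for all these forms, there is a solution with slack at least $M$ in every inequality.
\end{lemma}

\begin{proof}
For necessity, add the inequalities around a cycle. For the rest, subtract $M$ from each weight and note that a simple cycle has at most $k$ arcs.
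\end{proof}

Consequently
\begin{equation}\label{e:Z}
Z_n=\bigcap_{p\in P}\ \bigcap_{\pi}\ \bigcup_{\omega\in\Omega(p,\pi)}\{a:\omega(a)\le0\}
\end{equation}
is a finite union of closed rational polyhedral cones, invariant under adding a constant to all coordinates. It is also \textbf{hereditary}: if $a\in Z_n$ and every coordinate of $a'\in\R^r$ is a coordinate of $a$, then $a'\in Z_r$. In particular, $Z_r$ has nonempty interior for every $r\le\rho$.

In a drawing, the left entry of an inversion lies on a strictly higher line than the right entry. So a pattern with $m$ strands needs at least $m$ lines. On the other hand, $p\in S_k$ can be drawn on any $k$ distinct lines, by putting entry $i$ on the $p_i$-th lowest line with abscissa $i\varepsilon$. Hence
\begin{equation}\label{e:bounds}
m-1\le\rho(p)\le k-1,
\end{equation}
and likewise $1\le\rho(P)<\infty$.

\begin{lemma}\label{l:dim}
We have $\dim(Z_n\cap V)=\min(n,\rho)-1$.
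\end{lemma}

\begin{proof}
We must show $\dim Z_n=r$, where $r=\min(n,\rho)$. Repeating the last coordinate embeds $Z_r$ in $Z_n$, so $\dim Z_n\ge r$. Conversely, let $Z_n$ contain a cone of dimension $e$. Some $e$ coordinate functions are linearly independent on its span. Projecting to these coordinates gives a subset of $Z_e$ with nonempty interior, so $e\le\rho$.
\end{proof}

\subsection{Affine permutations}

Let $D(w)=(w(1)-1,\dots,w(n)-n)\in V$. The graph of $w$ lies on the lines $y=x+D_i(w)$, and it meets the $i$th line at all integers $x\equiv i\pmod n$.

\begin{lemma}\label{l:transfer}\leavevmode
\begin{enumerate}
\item[(a)] If $D(w)\in Z_n$, then $w$ avoids $P$.
\item[(b)] If $p\in P$ and $\omega(D(w))\ge kn$ for all $\omega\in\Omega(p,\pi)$, then $w$ contains $p$.
\item[(c)] The vectors $D(w)$ with $w$ avoiding $P$ lie within a bounded distance of $Z_n\cap V$.
\end{enumerate}
\end{lemma}

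\begin{proof}
Part (a) holds because an occurrence in $w$ is a drawing on $D(w)$. For (b), take a solution of \eqref{e:arcs} with slack $n$, and round each $x_i$ up to the nearest integer congruent to $\pi(i)$ modulo $n$. The inequalities survive, and the points now lie on the graph of $w$.

By (b), if $w$ avoids $P$ we can choose $\omega_{p,\pi}\in\Omega(p,\pi)$ for every $(p,\pi)$ so that $D(w)$ lies in the polyhedron
\[ \{a\in V:\omega_{p,\pi}(a)\le kn\text{ for all }p,\pi\}. \]
There are finitely many such polyhedra. Each is the sum of a polytope and its recession cone, and that cone lies in $Z_n$ by \eqref{e:Z}. This proves (c).
\end{proof}

\begin{corollary}\label{c:occurs}
If $p$ can be drawn on a rational point $a\in V$, then $p$ is contained in an element $w$ for which $D(w)$ is a positive multiple of $a$. Hence $p$ occurs in some element of $\Sn$ if and only if it can be drawn on some $n$ lines.
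\end{corollary}

\begin{proof}
Every point of $n\Z^n\cap V$ equals $D(w)$ for some $w$. Apply Lemma~\ref{l:transfer}(b) to a large multiple of $a$. For the second claim, the complement of $Z_n(p)$ in $V$ is open, so it contains a rational point if it is nonempty.
\end{proof}

We will use Shi's length formula \cite[Proposition 8.3.1]{BB},
\begin{equation}\label{e:shi}
\ell(w)=\sum_{1\le i<j\le n}\left|\left\lfloor\frac{w(j)-w(i)}{n}\right\rfloor\right| .
\end{equation}
The next proof follows the plan of \cite{jones}, with cycle forms replacing the projection of polyhedra.

\begin{proposition}\label{p:rational}
The series $F_{P,n}$ is a polynomial divided by a product of factors $1-x^e$. Thus $f_\ell$ is a quasi-polynomial in $\ell$ for large $\ell$.
\end{proposition}

\begin{proof}
Write $w(i)=\tau(i)+n\lambda_i$ with $\tau\in S_n$ and $\lambda\in\Z^n\cap V$, and fix $\tau$. An occurrence of $p$ with assignment $\pi$ has positions $\pi(i)+nm_i$ with $m_i\in\Z$. Writing $[\,\cdot\,]$ for an indicator, the two kinds of inequality in \eqref{e:arcs} become
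\[ m_i-m_{i+1}\le-[\pi(i)\ge\pi(i+1)],\qquad m_i-m_j\le\lambda_{\pi(j)}-\lambda_{\pi(i)}-[\tau\pi(i)\ge\tau\pi(j)]. \]
These have an integer solution exactly when no cycle is negative. So avoidance is a Boolean combination of finitely many integral linear inequalities in $\lambda$. Also, \eqref{e:shi} reads $\ell(w)=\sum_{i<j}|\lambda_j-\lambda_i-[\tau(i)>\tau(j)]|$.

Split the avoiders according to the truth values of those inequalities and the signs of these terms. Each nonempty class is the set of lattice points of a rational polyhedron, on which $\ell$ is an integral affine function. There are finitely many elements of each length, so the linear part of $\ell$ is positive on the nonzero lattice vectors $u$ of the recession cone. The polyhedron is therefore pointed, and its lattice points have a generating series that is a Laurent polynomial divided by a product of factors $1-\mathbf z^u$ with such $u$ \cite{barvinok}. Specialize to $x^\ell$ and add.
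\end{proof}

\section{Growth of the coefficients}\label{s:growth}

\subsection{The order of growth}

A lower bound for every large $\ell$ requires more elements than those with $D(w)\in Z_n$. We obtain them by rounding real configurations.

Call $a\in V$ \textbf{regular} if the numbers $i+a_i$ are distinct modulo $n$. The points $(i+qn,\,i+qn+a_i)$, for $i\in[n]$ and $q\in\Z$, then have distinct ordinates. Relabel the ordinates by the integers, in increasing order. This gives a bijection of $\Z$ that commutes with adding $n$, and exactly one shift of the labels makes it an element $w_a\in\Sn$. Note that $w_{D(w)}=w$. Put $C=n\binom n2$.

\begin{lemma}\label{l:round}
Let $a,a'$ be regular. Then
\begin{equation}\label{e:len}
\ell(w_a)=\sum_{i<j}\left|\left\lfloor\frac{j-i+a_j-a_i}{n}\right\rfloor\right|,\qquad \bigl|\,n\ell(w_a)-\|a\|\,\bigr|\le C.
\end{equation}
If $w_a=w_{a'}$, then $\|a-a'\|\le C$. If $a\in Z_n$, then $w_a$ avoids $P$.
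\end{lemma}

\begin{proof}
The floor in \eqref{e:shi} is the largest $q$ with $w(i+qn)<w(j)$. It depends only on relative order, so it equals the floor in \eqref{e:len}. Multiplied by $n$, that floor differs from $a_j-a_i$ by less than $n$, and two vectors with the same floor have values of $a_j-a_i$ within $n$ of each other. This gives both estimates. Finally, every pattern of $w_a$ is drawn on $a$.
\end{proof}

\begin{lemma}\label{l:count}
Let $K\subseteq V$ be a finite union of polyhedral cones of dimension at most $e\geq 0$, and fix $R$. The number of $w$ of length $\ell$ with $D(w)$ within distance $R$ of $K$ is $O(\ell^{e-1})$. In particular it is zero for large $\ell$ when $e=0$.
\end{lemma}

\begin{proof}
The case $e=0$ is clear. Otherwise, by \eqref{e:len}, the integer vector $D(w)$ is within a bounded distance of $n\ell\cdot\{a\in K:\|a\|=1\}$. This is a dilate of a finite union of polytopes of dimension at most $e-1$, so it is covered by $O(\ell^{e-1})$ unit balls.
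\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}\textup{(a)} and \textup{(b)}]
The upper bound, including the case $r=1$, follows from Lemmas~\ref{l:dim}, \ref{l:transfer}(c) and \ref{l:count}.

Let $r\ge2$, and let $E\subseteq V$ be the subspace $a_r=a_{r+1}=\dots=a_n$, of dimension $r-1$. Since $Z_r$ has nonempty interior, $Z_n\cap E$ has nonempty interior in $E$. Call $a\in E$ \textbf{generic} if $a_1-a_r,\dots,a_{r-1}-a_r$ are linearly independent over $\mathbb Q$.

We claim that for generic $a$, the function $s\mapsto\ell(w_{sa})$ on $s\geq0$ takes every nonnegative integer value. It starts at $0$ and is unbounded. The term $(i,j)$ in \eqref{e:len} is nondecreasing in $s$, and jumps by one when $s(a_j-a_i)\in i-j+n\Z$. Suppose that the terms $(i,j)$ and $(i',j')$ jump together. Then $a_j-a_i$ and $a_{j'}-a_{i'}$ are nonzero with rational ratio. By genericity $i=i'$ and $a_j=a_{j'}$. Hence $j\equiv j'\pmod n$, so $j=j'$. Only one term jumps at a time, which proves the claim.

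The unit sphere of $E$ has dimension $r-2$, and $Z_n$ contains a relatively open piece of it, in which generic points are dense. For some $c>0$ and every $\ell\ge1$, we can therefore choose at least $c\,\ell^{r-2}$ generic points of this piece at pairwise distances greater than $3C/(n\ell)$. For each chosen $a$, take $s$ with $\ell(w_{sa})=\ell$. Then $|s-n\ell|\le C$, so the points $sa$ are at pairwise distances greater than $C$. By Lemma~\ref{l:round}, the elements $w_{sa}$ are distinct and avoid $P$. This proves (b).

It follows that $F_{P,n}(x)$ has order $(1-x)^{-(r-1)}$ as $x\to1^-$. With Proposition~\ref{p:rational}, this gives (a).
\end{proof}

\subsection{The limiting proportion}

\begin{proof}[Proof of Theorem~\ref{t:main}\textup{(c)}]
Let $\Omega$ consist of the forms $a_i-a_j$ with $i\ne j$, together with all nonzero cycle forms of members of $P$. Call $w$ \textbf{deep} if $|\omega(D(w))|\ge kn+2k$ for all $\omega\in\Omega$. By Lemma~\ref{l:count}, all but $O(\ell^{n-3})$ elements of length $\ell$ are deep. Whenever all $|\omega(D(w))|\ge kn$, Lemma~\ref{l:transfer} shows that $w$ avoids $P$ if and only if $D(w)\in Z_n$. This condition depends only on the signs of the $\omega(D(w))$.

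Given a deep $w$, let $D_i(w)$ be the largest coordinate of $D(w)$. Form $w^+$ by exchanging the values $w(i)+qn$ and $w(i)+1+qn$ for all $q$. The value $w(i)+1$ is in position $i+1+D_i(w)-D_j(w)>i$ for some $j\neq i$, so $\ell(w^+)=\ell(w)+1$. Each $\omega(D(w))$ changes by at most $2k$, so $w^+$ avoids $P$ if $w$ does. The $i$th coordinate remains the largest, so $w\mapsto w^+$ is injective. Therefore
\[ f_{\ell+1}\ge f_\ell-O(\ell^{n-3}). \]
By Proposition~\ref{p:rational}, $f_\ell=c(\ell)\ell^{n-2}+O(\ell^{n-3})$ with $c(\ell)$ periodic. The displayed inequality gives $c(\ell+1)\ge c(\ell)$, so $c(\ell)$ is constant. Hence $f_\ell/b_\ell=\delta+O(1/\ell)$ for some $\delta$.

To identify $\delta$, count the elements of length at most $L$. The vectors $D(w)$ form $n!$ cosets of a lattice in $V$, and the length bound cuts out a ball of radius $nL+O(1)$. The proportion of these vectors in $Z_n$ tends to $\delta_n(P)$, and the elements that are not deep are negligible. So $\delta=\delta_n(P)$. This is a ratio of volumes of finite unions of rational polytopes, and is positive exactly when $Z_n$ has nonempty interior.
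\end{proof}

\section{Patterns with three strands}\label{s:three}

For three distinct lines, we write $g_1$ for the gap between the lower two and $g_2$ for the gap between the upper two.

\subsection{Every order of growth occurs}

The following patterns can be viewed as chains of the tight corners of \cite{jones}.

\begin{definition}
Let $\sigma_N$ be the pattern of length $3N+1$ whose entries are ordered as follows:
\begin{align*}
\text{left to right:}&\quad u_1'u_1v_1\ \ u_2'u_2v_2\ \cdots\ u_N'u_Nv_N\ \ v_{N+1},\\
\text{bottom to top:}&\quad v_1\ \ v_2u_1u_1'\ \ v_3u_2u_2'\ \cdots\ v_{N+1}u_Nu_N'.
\end{align*}
\end{definition}

Thus $\sigma_1=[4312]$ and $\sigma_3=[4,3,1,7,6,2,10,9,5,8]$. The $u_t'$, the $u_t$ and the $v_t$ form three increasing sequences, and each $u_t'u_tv_t$ is decreasing. So $\sigma_N$ has three strands.

\begin{proposition}\label{p:sigma}
For $s\ge1$ we have $\rho(\sigma_{2s-1})=s+1$.
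\end{proposition}

\begin{proof}
In a drawing of $\sigma_N$, write $h=y-x$. For $1<t<N$, the two orders give
\begin{align*}
x(u_t)-x(u_t')&<x(v_t)-x(u_{t-1})<h(u_{t-1})-h(v_t),\\
y(u_t')-y(u_t)&<y(u_{t+1})-y(v_{t+1})<h(u_{t+1})-h(v_{t+1}).
\end{align*}
Adding, we get
\begin{equation}\label{e:corner}
h(u_t')-h(u_t)<h(u_{t-1})+h(u_{t+1})-h(v_t)-h(v_{t+1}).
\end{equation}
Suppose the lines lie in the open set where $a_1>0$ and $a_{j+1}>3a_j$ for $j<r$. Then $h(u_t')>3h(u_t)$, so $2h(u_t)<h(u_{t-1})+h(u_{t+1})$. A strictly convex sequence takes each value at most twice, and no $u_t$ is on the top or bottom line. Hence $N\le2(r-2)$. For $N=2s-1$ this excludes $r=s+1$, so $\rho\ge s+1$.

Conversely, fix $s+2$ distinct lines, numbered upwards. Draw $\sigma_1$ with nearly equal abscissae, with $u_1'$ on line $3$, $u_1$ on line $2$, and $v_1,v_2$ on line $1$. Suppose $\sigma_N$ has been drawn with all $v_t$ on line $1$ and with $u_1',u_N'$ on line $j$. We extend it at both ends.

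Put $u_0$ on line $j$ with $y(v_1)<y(u_0)<y(v_2)$. It lies left of $u_1'$, being lower on the same line. Put $u_0'$ on line $j+1$, very slightly higher than $u_0$. Put $v_0$ on line $1$ with $x(u_0)<x(v_0)<x(u_1')$.

Put $u_{N+1}$ on line $j$ with $x(v_N)<x(u_{N+1})<x(v_{N+1})$. It lies above $u_N'$. Put $u_{N+1}'$ on line $j+1$, very slightly left of $u_{N+1}$. Put $v_{N+2}$ on line $1$ with $y(u_N')<y(v_{N+2})<y(u_{N+1})$.

This draws $\sigma_{N+2}$, with its first and last $u'$ on line $j+1$. After $s-1$ steps we have drawn $\sigma_{2s-1}$, so $Z_{s+2}$ has empty interior.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:range}\textup{(a)}]
The inequality $\rho\geq m-1$ is in \eqref{e:bounds}. Drawings slide along the lines, so a direct sum satisfies $Z_n(p\oplus p')=Z_n(p)\cup Z_n(p')$. Hence $\rho(p\oplus p')=\max(\rho(p),\rho(p'))$. By \eqref{e:bounds}, $\rho([m\cdots21])=m-1$. So for $r\ge m-1$, the pattern $[m\cdots21]\oplus\sigma_{2r-3}$ has $m$ strands and $\rho=r$.
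\end{proof}

\begin{example}\label{e:third}
The pattern $\sigma_3$ can be drawn on three distinct lines if and only if $g_2<2g_1$. Indeed, every entry is in a $[321]$, so its line is forced, and \eqref{e:corner} gives necessity. For sufficiency, take $g_1=1$ and $\max(1,g_2)/2<\theta<1$. For $t\le3$, put $x(u_t)=(t-1)\theta$ and $x(v_t)=x(u_t)+\varepsilon$. Complete the drawing with
\[ x(v_4)=1+2\theta-\varepsilon,\qquad y(u_1')=y(u_1)+\varepsilon,\qquad x(u_3')=x(u_3)-\varepsilon, \]
and any $x(u_2')\in(\varepsilon,\theta)\cap(\theta-g_2,\,2\theta-\varepsilon-g_2)$.

Since $\|a\|=2(g_1+g_2)$, we get $\delta_3(\sigma_3)=1/3$. Asymptotically, one third of the elements of each length in $\widetilde S_3$ avoid $\sigma_3$. The number of avoiders has linear growth for every $n\ge3$.
\end{example}

\begin{example}\label{e:convex}
Each $\sigma_N$ can be drawn on three lines when $g_2/g_1$ is small. To see this, take $g_1=1$, $x(u_t)=\frac23t$ and $x(v_t)=\frac23t+\frac16$, and place $u_t'$ close to $u_t$. So, for small rational $\varepsilon>0$, we can draw $\sigma_5$ on four lines with either of the gap vectors
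\[ \gamma=(1-\varepsilon,\ \varepsilon,\ 100-\varepsilon),\qquad \gamma'=(\varepsilon,\ 10-\varepsilon,\ \varepsilon). \]
By the proof of Proposition~\ref{p:sigma}, $\gamma+\gamma'=(1,10,100)$ is interior to $Z_4(\sigma_5)$.

For a fixed bias and flattening, the coordinates $t$ of \cite{jones} are such that $D(w)$ has gap vector $4t+O(1)$. For a large and sufficiently divisible $M$, Lemma~\ref{l:transfer} shows that the lattice points $t=2M\gamma$ and $t=2M\gamma'$ contain $\sigma_5$, while their midpoint avoids it. Thus the union over strand assignments considered in \cite{jones} need not be convex.
\end{example}

\subsection{Infinite sets of patterns}

We use a quantitative form of Waton's observation that patterns detect the ratio of the gaps.

\begin{lemma}\label{l:ratio}
For integers $A\ge1$ and $B\ge2$, there is a three-strand pattern $p_{A,B}$ of length $O(AB)$ that can be drawn on three lines if $|g_1/g_2-A/B|<1/(3B)$, and only if $g_1/g_2<(A+1)/(B-1)$.
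\end{lemma}

\begin{proof}
Let $M=(A+1)(B-1)$. For $0\le i\le M$, take the decreasing triple
\[ (i-\tfrac13,\ i-\tfrac13+A+B),\qquad(i,\ i+A),\qquad(i+\tfrac13,\ i+\tfrac13). \]
These points define $p_{A,B}$. Changing $A$ by less than $\frac13$ in their coordinates preserves their order, which proves the first claim.

In any drawing on three lines, each triple uses the lines in order. Let $X_i$ be the abscissa of the $i$th middle entry. The bottom entry of index $i+A$ is above middle entry $i$ and left of middle entry $i+A+1$, so $X_{i+A+1}-X_i>g_1$. The top entry of index $i$ is left of middle entry $i$ and above middle entry $i+B-1$, so $X_{i+B-1}-X_i<g_2$. Hence $(B-1)g_1<X_M-X_0<(A+1)g_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:range}\textup{(b)}]
For real $\theta>0$, let $P_\theta$ consist of the patterns that cannot be drawn on any three lines with $g_1/g_2\ge\theta$. If $\theta'<\theta$, then $P_{\theta'}\subseteq P_\theta$. Choose $A,B$ with
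\[ \theta'<A/B<(A+1)/(B-1)<\theta. \]
By Corollary~\ref{c:occurs}, some $w\in\Sn$ contains $p_{A,B}\in P_\theta$ and has its graph on three lines with $g_1/g_2=A/B$. This $w$ avoids $P_{\theta'}$. So the sets of avoiders are strictly nested, and the series $F_{P_\theta,n}$ are pairwise distinct. Only countably many integer series are rational.
\end{proof}

\section{Recognizing the order of growth}\label{s:hard}

In this section $d=n-1$, and the lines are $0=a_0<a_1<\dots<a_d$. We reduce from \textsc{Monotone 3SAT}, in which each clause has only positive or only negative literals; it is NP-complete \cite{GJ}. By repeating literals and removing pure variables, we may assume that each clause has three literals and each variable occurs with both signs. Let $T$ be the total number of occurrences.

Introduce a \textbf{group} of real unknowns $z_{v,1},z_{v,2}$ for each variable $v$, and a group $z_{C,1},z_{C,2},z_{C,3}$ for each clause $C$. We call the unknowns \textbf{labels}. If the $i$th literal of $C$ involves $v$, impose the constraint
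\begin{equation}\label{e:or}
z_1<z_2\quad\text{or}\quad z_3<z_4.
\end{equation}
Here $(z_3,z_4)=(z_{C,i},z_{C,i+1})$, with indices modulo $3$. The pair $(z_1,z_2)$ is $(z_{v,1},z_{v,2})$ for a positive literal and $(z_{v,2},z_{v,1})$ for a negative one. Any two of the three inequalities $z_{C,i}<z_{C,i+1}$ can hold together, but not all three. Reading $z_{v,1}<z_{v,2}$ as ``$v$ is true'', we see that the constraints are solvable exactly when the formula is satisfiable.

\subsection{Boards}

Our patterns are assembled from cells, in the manner of geometric grid classes \cite{AABRV}. A \textbf{board} has a linearly ordered set of columns, a linearly ordered set of rows, and a set of \textbf{cells} $(c,r)$, each with a \textbf{type} in $\{0,\dots,d\}$. It carries a potential $\phi$, depending on $a$, such that $\phi(r)-\phi(c)=a_j$ for each cell of type $j$. We call $a$ \textbf{admissible} if $\phi$ is strictly increasing on the columns in use and on the rows in use. We regard cells as the edges of a bipartite graph.

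Each label $z$ will receive a connected subgraph, and labels of the same group will receive vertex-disjoint subgraphs. List the cells of the subgraph so that each after the first shares a vertex with an earlier one. Put two \textbf{tokens} $z^{i}$ and $z^{-i}$ in the $i$th cell. We will also place unlabelled \textbf{low} and \textbf{high} tokens.

Rank the low tokens first, then the clause groups one by one, then the variable groups one by one, then the high tokens. Within a label, rank by exponent. This linearly orders each row and each column. The tokens form a permutation, ordered from left to right by column and then rank, and from bottom to top by row and then rank.

\begin{definition}
A \textbf{switch} for the constraint \eqref{e:or} consists of a row $r$ and consecutive columns $c<c^+$ such that:
\begin{enumerate}
\item $(c,r)$ and $(c^+,r)$ are cells, of types $j+1$ and $j$ for some $j$;
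\item the last token of $c$ has label $z_1$, and the first token of $c^+$ has label $z_4$;
\item the labels appearing in $r$ are exactly $z_3$ and $z_2$.
\end{enumerate}
\end{definition}

Suppose that every constraint has a switch, and that different switches share no row or column. For each switch, insert one extra entry. Its position is between the columns $c$ and $c^+$, and its value is between the $z_3$ tokens and the $z_2$ tokens of $r$. Call the resulting pattern $p$.

In a drawing of $p$, a token in the cell $(c,r)$ has normalized coordinates $\xi=x-\phi(c)$ and $\eta=y-\phi(r)$. It is \textbf{exact} if it lies on the line of its type, that is, if $\xi=\eta$.

\begin{lemma}\label{l:board}
If the formula is satisfiable, then $p$ can be drawn on every admissible $a$. If $p$ has a drawing in which all labelled tokens are exact, then the formula is satisfiable.
\end{lemma}

\begin{proof}
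Take a solution of the constraints, and shift the groups so that their values follow the ranking. Give $z^i$ the height $z+i\varepsilon'$, with $\varepsilon'$ tiny. Give the low and high tokens very small and very large heights, in order of rank. If $z_1<z_2$, put the extra entry in the cell $(c,r)$ at height $(z_1+z_2)/2$. Otherwise put it in $(c^+,r)$ at height $(z_3+z_4)/2$. Draw an entry of cell $(c,r)$ and height $h$ at $(\phi(c)+\varepsilon h,\ \phi(r)+\varepsilon h)$. For small $\varepsilon$ this is a drawing of $p$ on $a$.

Conversely, consider an exact drawing. The common value $\xi=\eta$ of labelled tokens increases with rank along each row and each column. By the way the cells were listed,
\[ \xi(z^{-i})\le\xi(z^{-1})<\xi(z^1)\le\xi(z^i)\qquad(i\geq1). \]
Give $z$ a value strictly between $\xi(z^{-1})$ and $\xi(z^1)$. The extra entry $(x,y)$ of a switch then satisfies
\[ z_1<x-\phi(c),\qquad x-\phi(c^+)<z_4,\qquad z_3<y-\phi(r)<z_2. \]
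If $y-x\ge a_{j+1}$, then $x-\phi(c)\le y-\phi(r)$, so $z_1<z_2$. Otherwise $y-x\le a_j$. Then $y-\phi(r)\le x-\phi(c^+)$, so $z_3<z_4$.
\end{proof}

It remains to force exactness. Suppose a column has one cell of each type, in rows that increase with the type. A \textbf{block} in that column consists of tokens of types $d,d-1,\dots,0$, in increasing rank. It is a decreasing subsequence of length $n$. So in a drawing on $n$ lines, the lines are distinct and the block is exact. Any token ranked between two blocks of its column is also exact, since it extends to such a subsequence by taking the larger types from the first block and the smaller types from the second. For a token of type $0$, the first block suffices.

\subsection{Three lines}

\begin{proposition}\label{p:three}
In polynomial time we can construct a pattern $p$ and an integer $K$, of polynomial magnitude, with the following properties. If the formula is satisfiable, then $p$ can be drawn on any three lines with $g_1>Kg_2$. Otherwise $p$ cannot be drawn on three lines.
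\end{proposition}

\begin{proof}
Take a column $c_u$ and a row $r_u$ for each $u=(i,j)\in\Z^2$, ordered by $i+j$ and then by $j$. Both have potential $ia_1+ja_2=(i+j)g_1+jg_2$. The cells
\[ (c_u,r_u),\qquad(c_u,r_{u+(1,0)}),\qquad(c_u,r_{u+(0,1)}) \]
have types $0,1,2$. A connected subgraph of the square grid determines a connected set of cells: take $(c_u,r_u)$ for each of its vertices, and $(c_u,r_{u'})$ for each of its edges directed east or north from $u$ to $u'$. Disjoint subgraphs give vertex-disjoint sets.

Number the clauses $1,\dots,M$, and put $Y=3M+2$. Give the $\iota$th clause $C$ the height $y_C=-3\iota$ if it is positive, and $y_C=3\iota$ if it is negative. If the $s$th occurrence belongs to $C$, define its \textbf{site} $u=(3s,y_C)$, with south neighbor $S$ and west neighbor $W$. Number the literals of each clause from east to west.

For a clause $C$, take the boundary of $[0,3T+1]\times[y_C,y_C+1]$, and delete the edge $Wu$ at each of its three sites. Label the three remaining paths so that, at the $i$th site, $u$ has label $z_{C,i}$ and $W$ has label $z_{C,i+1}$.

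For a variable $v$, take the top, left and bottom sides of $[0,3T]\times[-Y,Y]$, and the segment $[1,3T]\times\{0\}$. For each site of $v$, add the vertical segment through it from height $0$ to height $\pm Y$, and delete the edge $Su$. Label the outer component $z_{v,1}$ and the inner one $z_{v,2}$. For either sign of the literal, $S$ has label $z_1$ and $u$ has label $z_2$.

For each lattice point of $[0,3T+1]\times[-Y,Y]$, put a low block in its column unless the point is some $W$, and a high block unless it is some $S$. No labels other than those just named meet $S$, $W$ or $u$. So $(c,c^+,r)=(c_S,c_W,r_u)$ is a switch. The lines are admissible when $g_1>Kg_2$, where $K=2Y+1$.

In a drawing on three lines, labelled tokens in columns with both blocks are exact. The labelled tokens in $c_S$ and $c_W$ have type $0$. They lie below and to the right of the first two tokens of the low block of $c_S$, so they are exact too. Now apply Lemma~\ref{l:board}.
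\end{proof}

\subsection{Four or more lines}

With a fourth line, we can make the construction independent of the gaps.

\begin{proposition}\label{p:four}
Fix $n\ge4$. In polynomial time we can construct a pattern $p$ that can be drawn on any $n$ distinct lines if the formula is satisfiable, and on no $n$ lines otherwise.
\end{proposition}

\begin{proof}
\emph{The board.} Take columns $c_q^j$ and rows $r_q^j$ for $q\ge1$ and $0\le j<d$, ordered lexicographically by $(q,j)$, with potential $qa_d+a_j$. The cells are
\[ (c_q^j,r_q^j)\text{ of type }0,\qquad(c_q^j,r_{q+1}^j)\text{ of type }d,\qquad(c_q^0,r_q^j)\text{ of type }j. \]
Every $a$ is admissible. We call the path $r_1^j,c_1^j,r_2^j,c_2^j,\dots$ \textbf{channel} $j$, and the columns $c_q^0$ \textbf{hubs}. Hubs can hold blocks.

Sort the occurrences by variable, with the positive occurrences of each variable first. The $s$th occurrence receives the \textbf{switch index} $q=3s-1$, and its switch will be $(c,c^+,r)=(c_q^0,c_q^1,r_q^1)$. The other indices $q\le Q:=3T$ are \textbf{ordinary}.

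\emph{The labels.} Each label receives a path, whose cells are listed in the order shown. A comma denotes one cell, and $\go$ denotes travel along a channel. If the literals of $C$ have indices $q_1<q_2<q_3$, use
\begin{align*}
z_{C,1}:\quad& r^1_{q_1}\go r^1_{q_1-1},\ c^0_{q_1-1},\ r^2_{q_1-1}\go r^2_{q_3+1},\ c^0_{q_3+1},\ r^1_{q_3+1},\ c^1_{q_3};\\
z_{C,i+1}:\quad& c^1_{q_i},\ r^1_{q_i+1},\ c^0_{q_i+1}\go c^0_{q_{i+1}-1},\ r^1_{q_{i+1}-1}\go r^1_{q_{i+1}}\qquad(i=1,2).
\end{align*}
If $v$ has first index $\alpha$, last positive index $\mu$ and last index $\nu$, use
\begin{align*}
z_{v,1}:\quad& r^1_\nu\go r^1_{\mu+1},\ c^0_{\mu+1}\go r^0_\alpha;\\
z_{v,2}:\quad& c^0_\nu\go c^0_{\mu+2},\ r^2_{\mu+2}\go r^2_{\alpha-1},\ c^0_{\alpha-1},\ r^1_{\alpha-1}\go r^1_\mu .
\end{align*}
The paths in each group are vertex-disjoint, and they change channels only at ordinary hubs.

\emph{The unlabelled tokens.} The low tokens begin with blocks $B_1,B_1',B_2,B_2',\dots,B_Q,B_Q'$, in increasing rank, where $B_q$ and $B_q'$ are in the hub $c_q^0$. They continue with one token of type $d$ in each column $c_q^j$ with $j\in\{1,2\}$ and $q<Q$, except the columns $c_q^1$ of switches.

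The high tokens, in increasing rank, are as follows. For $q=Q-1,\dots,1$ in turn and $j\in\{1,2\}$, put in $c_q^j$ a token $U_q^j$ of type $d$ and then a token $V_q^j$ of type $0$. Last, put blocks $A_q$ and then $A_q'$ in each ordinary hub.

At a switch index $q$, the only variable whose paths meet $c_q^0$ or $r_q^1$ is that of the occurrence. Likewise, the only clause whose paths meet $r_q^1$ or $c_q^1$ is that of the occurrence. The paths above then show that $(c_q^0,c_q^1,r_q^1)$ is a switch. We also record the following facts.
\begin{enumerate}
\item[(i)] In a switch hub or a non-hub column, all tokens outside blocks have type $0$ or $d$.
\item[(ii)] Each such nonempty column ends with a token of type $0$ that is not in a block. For a switch hub, this holds because the variable's path runs backwards along channel $0$.
\item[(iii)] Each nonempty non-hub column begins with a token of type $d$. For the column $c_q^1$ of a switch, this holds because $z_4$ has only a cell of type $d$ there.
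\end{enumerate}

\emph{Exactness.} By Lemma~\ref{l:board}, it suffices to prove that all tokens are exact in any drawing on $n$ lines. The blocks already give this for ordinary hubs, and for tokens of type $0$ in switch hubs. Let $\gamma=\min_j(a_{j+1}-a_j)$. Let $\beta_q$ be the value of $\xi$ at the first token of $B_q'$. For ordinary $q$, let $\tau_q$ be its value at the last token of $A_q$.

The first token of $B_q'$ lies below the last token of $B_{q+1}$ in the row $r^0_{q+1}$, so $\beta_q<\beta_{q+1}$. Next, choose $j$ with $a_{j+1}-a_j=\gamma$. The type $j+1$ token of $B_q$ has $\xi<\beta_q$, and it lies above the type $j$ token of $A_q'$, which has $\xi>\tau_q$. Hence
\begin{equation}\label{e:width}
\tau_q-\beta_q<\gamma .
\end{equation}

Now let $c_q^j$ be a switch hub or a non-hub column. Put $q^*=q$ if $q$ is ordinary, and $q^*=q-1$ otherwise. Let $u$ and $v$ be tokens of this column, outside blocks, of types $d$ and $0$ respectively. Any token of type $d$ has $\eta\le\xi$, and any token of type $0$ has $\xi\le\eta$.

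The token $u$ lies above a token of $B'_{q+1}$ in its row, so $\eta(u)>\beta_{q+1}>\beta_{q^*}$. We claim that $\eta(v)<\tau_{q^*}$. If $q$ is ordinary or $j=0$, then $v$ lies below a token of $A_{q^*}$ in its row, and the claim follows. Otherwise, applying the ordinary case to $V_{q-1}^j$ gives
\[ \eta(v)<\eta(U_{q-1}^j)\le\xi(U_{q-1}^j)<\xi(V_{q-1}^j)\le\eta(V_{q-1}^j)<\tau_{q-1}. \]
If $u$ precedes $v$ in the column, then \eqref{e:width} yields
\[ \bigl(\xi(u)-\eta(u)\bigr)+\bigl(\eta(v)-\xi(v)\bigr)<\eta(v)-\eta(u)<\gamma . \]
Each of the two summands is either zero or at least $\gamma$. So $u$ and $v$ are both exact. By (i)--(iii), every remaining token belongs to such a pair.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:hard}]
Problem (a) is in NP by Corollary~\ref{c:occurs}, since for a given $\pi$ the system \eqref{e:arcs} is linear in $(x,a)$. For (b), note that with $n$ fixed there are polynomially many nonzero integer forms with coefficients bounded by $k$. Their hyperplanes cut $\R^n$ into polynomially many regions, and a rational point in each region can be computed in polynomial time. By \eqref{e:Z}, a drawing of some member of $P$ on each of these points is a certificate that $\rho(P)<n$.

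Propositions~\ref{p:three} and \ref{p:four} prove the hardness of (a). Proposition~\ref{p:four} also proves the hardness of (b) for single patterns when $n\ge4$.

For (b) with $n=3$, take $p$ and $K$ from Proposition~\ref{p:three}, and put
\[ P_0=\{\sigma_3^{-1}\}\cup\{p_{A,B}:B\in\{2,4\},\ 1\le A\le4K\}. \]
Reflecting Example~\ref{e:third} in the diagonal shows that $\sigma_3^{-1}$ can be drawn exactly when $g_1/g_2<2$. By Lemma~\ref{l:ratio}, the patterns $p_{A,B}$ cover all but finitely many ratios in $[2,K]$. No member of $P_0$ can be drawn when $g_1/g_2>4K+1$. So $Z_3(P_0\cup\{p\})$ has empty interior if and only if the formula is satisfiable.
\end{proof}

\end{document}
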